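\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times,cite}
\usepackage[mathscr]{eucal}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cZ}{{\mathscr Z}}

\begin{document}
\title{Cyclic codes that attain capacity\\ with almost linear decoding time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Punctured Reed-Muller codes show that cyclic codes can attain the capacity of the binary symmetric channel, but no efficient decoder that realizes this performance is known. In this paper we construct, over every finite field and for every symmetric memoryless channel, cyclic codes that attain capacity and can be encoded and decoded in time $n^{1+o(1)}$. The block error probability is $\exp(-n^{1-o(1)})$, and the gap to capacity decreases faster than every power of $1/\log n$, which cannot be achieved by concatenation with an exhaustively decoded inner code. The zeros of our codes are arranged as in cyclic codes with hierarchical locality: they consist of cosets taken from a nested family, together with one run of consecutive exponents. We prove that the local checks defined by the cosets polarize at a speed that does not depend on the extension fields in which they take values.
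\end{abstract}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
\subsection{The capacity problem for cyclic codes: main definitions}\label{sec:def}

Cyclic codes owe much of their popularity to fast algebraic decoders. These decoders are designed to correct a number of errors determined by the distance, and over a fixed alphabet they operate far from the Shannon limit. On the other hand, some cyclic codes are now known to attain this limit under maximum likelihood decoding. The question that we study is whether the two properties can be combined: \emph{is there a family of cyclic codes over a fixed field that attains capacity with a polynomial-time decoder?} We answer it in the affirmative for all finite fields and all symmetric channels.

Throughout the paper $q=p^e$ is a fixed power of a prime $p$, and entropy is measured in nats. It is convenient to describe channels in the following form.

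\begin{definition}[\sc Additive channel]\label{def:channel}
Let $(E,S)$ be a pair of random variables, where $E\in\ff_q$ and $S$ takes finitely many values. On input $c\in\ff_q^n$ the additive channel outputs $y=c+(E_0,\dots,E_{n-1})$ and the side information $(S_0,\dots,S_{n-1})$, where the pairs $(E_i,S_i)$ are independent copies of $(E,S)$. Its capacity, in $q$-ary units, is
$$
C=1-H(E\mid S)/\ln q .
$$
\end{definition}

A discrete memoryless channel $W$ with inputs in $\ff_q$ is called \emph{symmetric} if for every $b\in\ff_q$ there is a permutation $\pi_b$ of the outputs such that $W(\pi_b(s)\mid x+b)=W(s\mid x)$ for all $x,s$. This class includes all binary-input symmetric channels with finitely many outputs, as well as the $q$-ary symmetric and erasure channels. The receiver can turn any such channel into an additive channel of the same capacity. Having observed $s$, it draws a uniform $b\in\ff_q$ and forms $(-b,\pi_b(s))$. This pair equals $(x+E,S)$, where $E=-(x+b)$ is uniform and $S$ has conditional law $W(\cdot\mid -E)$, whatever the input $x$. For this reason we consider only additive channels below.

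Let $\gcd(n,q)=1$, let $K$ be the order of $q$ modulo $n$, and fix a primitive $n$th root of unity $\alpha\in\ff_{q^K}$. We identify words with polynomials of degree less than $n$. A set $\cZ\subseteq\mathbb Z_n$ that is closed under multiplication by $q$ defines the cyclic code
$$
\cC=\{c\in\ff_q^n : c(\alpha^t)=0\text{ for all }t\in\cZ\}
$$
of dimension $n-|\cZ|$, and we call $\cZ$ its set of zeros.

In estimates of running time the channel is fixed, and an arithmetic operation on probabilities or a draw of $(E,S)$ counts as one step. If the law of $(E,S)$ is rational, then all the probabilities handled by our algorithms have $n^{o(1)}$ bits.

\subsection{Earlier results and our contributions}\label{sec:earlier}

For erasure channels, where every linear code can be decoded in polynomial time, Kudekar et al.\ \cite{KKMPSU} proved that Reed-Muller (RM) codes and BCH codes attain capacity, and further cyclic codes were treated in \cite{KCP}. For general binary symmetric channels, Reeves and Pfister \cite{RP} showed that RM codes have vanishing bit error probability below capacity, and Abbe and Sandon \cite{AS} proved the same for the block error probability; see also \cite{PR}. A nonbinary version for the symbol error probability appears in \cite{RPq}. Punctured RM codes are cyclic, but these results rely on optimal decoders, and efficient decoding of RM codes of constant rate up to capacity remains open.

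Polar codes \cite{Arikan} attain capacity with a fast decoder, but they are not cyclic. Rengaswamy and Pfister \cite{RenP} introduced cyclic polar codes by applying successive cancellation to the Cooley-Tukey factorization of the Fourier transform. Their transform is taken over the code alphabet, so the length divides $q-1$ and the alphabet has to grow with $n$.

Another way to obtain fast decoders goes back to Forney \cite{Forney}: a short inner code is decoded by exhaustive search, and the remaining errors are removed algebraically. Recently Abbe, Sandon, and Sprumont \cite{ASS} showed that tensor products of RM codes attain capacity with quasilinear decoding time, and Zhang \cite{Zhang} used concatenation to pass from bit error to block error guarantees. A product of cyclic codes of coprime lengths is cyclic. Hence the combination of \cite{AS} with a long BCH code offers a route to a qualitative answer to our question for $q=2$, although we have not seen it stated. This route has an inherent limitation. An inner code of positive rate that can be searched in time polynomial in $n$ has length $O(\log n)$. On the binary symmetric channel, a reliable code of this length stays $\Omega((\log n)^{-1/2})$ below capacity \cite{PPV}.

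Our main result covers every field and passes this barrier.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for every prime power $q$ there is an infinite set of lengths $\cN$ with the following property. For every additive (and thus every symmetric) channel over $\ff_q$ of capacity $C>0$ and every $n\in\cN$ large enough, there is a cyclic code $\cC\subseteq\ff_q^n$ such that:

(a) the rate of $\cC$ is at least
$$
C-\exp\big(-(\ln n)^{c/\ln\ln\ln n}\big),
$$
and its distance is at least $n^{1-o(1)}$;

(b) the code has an encoder and a decoder that run in time $n^{1+o(1)}$, and for every transmitted codeword the probability of decoding error is at most $\exp(-n^{1-o(1)})$;

(c) such a code and its decoder are found, with probability at least $1-1/n$, by a randomized algorithm with expected running time $n^{1+o(1)}$.
\end{theorem}

The gap in (a) is eventually smaller than $(\ln n)^{-B}$ for every fixed $B$. In Sec.~\ref{sec:det} we also give a deterministic construction whose gap tends to zero more slowly.

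The construction starts from the description of locality in terms of zeros due to Tamo et al.\ \cite{TBGC}, in the hierarchical form developed by Chen and Barg \cite{CB}. There the set of zeros is a union $\cL\cup\cD$. The set $\cL$ is built from cosets of a chain of subgroups of $\mathbb Z_n$ and supplies nested local codes, while $\cD$ is a run of consecutive exponents and supplies the distance. In \cite{CB} the cosets are chosen to meet a Singleton-type bound over a field with more than $n$ elements. We keep this layout, work over a fixed field, and choose the cosets according to the entropy of the noise in their local checks. A single run $\cD$ then provides an outer Reed-Solomon code for all the remaining cosets at once. The decoder follows the hierarchy as in multistage decoding of generalized concatenated codes \cite{BZ} and in the schemes of \cite{RenP,MELK}.

Over a fixed field two new difficulties appear. First, zeros come in conjugacy classes, so the local checks take values in extension fields of growing degree, and we need polarization at a speed independent of the degree. We obtain it from the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{GGMT} and from the irreducibility of the cyclic shift on each of these fields. The idea of combining that theorem with the absence of invariant subspaces is due to Abbe, Sandon, Shashkov, and Viazovska \cite{ASSV}, who applied it to the layers of RM codes. We use it for Fourier transforms of arbitrary size and in any characteristic. Second, the degrees must stay small enough for the decoder to enumerate the fields, even though the hierarchy is deep. This is arranged with the help of a theorem of Adleman, Pomerance, and Rumely \cite{APR} on shifted prime divisors.

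The codes are defined in Sec.~\ref{sec:construction}, polarization is proved in Sec.~\ref{sec:polar}, and the decoder is analyzed in Sec.~\ref{sec:decoding}. The proof of Theorem~\ref{thm:main} is completed in Sec.~\ref{sec:capacity}.

\subsection{Cosets of zeros and local sums}\label{sec:cosets}

The next lemma explains the roles of the two parts of the set of zeros. Part (a) is a restatement of \cite[Lemma 1]{CB}, which in turn extends \cite[Lemma 3.3]{TBGC}.

\begin{lemma}\label{le:coset}
Let $n=M\nu$ and $\omega=\alpha^{s\nu}$, where $0\le s<M$. For $f\in\ff_q^n$ define the \emph{local sums}
\begin{equation}\label{eq:local}
\sigma_i=\sum_{b=0}^{M-1}f_{i+b\nu}\,\omega^b,\qquad i=0,\dots,\nu-1 .
\end{equation}

(a) We have $f(x)\bmod (x^\nu-\omega)=\sum_i\sigma_ix^i$. All the local sums vanish if and only if $f(\alpha^t)=0$ for all $t\equiv s\pmod M$.

(b) Let $D\le n$ be a multiple of $2M$. Given the values $f(\alpha^t)$, $0\le t<D$, and a vector $\tilde\sigma$ that differs from $\sigma=(\sigma_i)$ in at most $D/(2M)$ places, one can find $\sigma$ with $\nu(\log n)^{O(1)}$ operations in $\ff_{q^K}$.
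\end{lemma}

\begin{proof}
Part (a) follows by substituting $\omega$ for $x^\nu$ and noting that $x^\nu-\omega=\prod_{u=0}^{\nu-1}(x-\alpha^{s+uM})$.

For (b), put $\beta=\alpha^M$, an element of order $\nu$. If $0\le u<D/M$, then $s+uM<D$, and by (a)
$$
\sum_{i=0}^{\nu-1}\sigma_i\alpha^{si}\beta^{ui}=f(\alpha^{s+uM})
$$
is known. Thus we can compute $D/M$ consecutive Reed-Solomon syndromes of the vector $((\tilde\sigma_i-\sigma_i)\alpha^{si})_i$, whose weight is at most $D/(2M)$. This vector is recovered by fast multipoint evaluation and fast Reed-Solomon decoding \cite{Justesen,GG}.
\end{proof}

\section{Cyclic codes with a hierarchy of local sums}\label{sec:construction}
\subsection{The tree of cosets}\label{sec:tree}

By Zsigmondy's theorem \cite{Zs}, for every $d\ge3$, $d\ne6$, there is a prime modulo which $p$ has order $d$. Fix a prime $\ell$ modulo which $p$ has order $5e$. Then $q$ has order $5$ modulo $\ell$, and a primitive $\ell$th root of unity generates over $\ff_p$ a field that contains $\ff_q$.

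Let $j,r\ge1$, and let $m_1,\dots,m_r$ be pairwise coprime integers, each of them a product of two distinct primes outside $\{2,p,\ell\}$. Put
$$
M=\ell^jm_1\cdots m_r,\qquad m=\max(\ell,m_1,\dots,m_r),
$$
and let $k\ge1$ satisfy $q^k\equiv1\pmod{\ell m_1\cdots m_r}$. The length $n$ will be a multiple of $M$ coprime to $q$.

We build a rooted tree. Each node $v$ carries a \emph{local length} $M_v\mid M$ and an element $\omega_v\in\ff_{q^K}$ with $\omega_v^{M_v}=1$. We write
$$
F_v=\ff_q(\omega_v),\qquad \nu_v=n/M_v,\qquad w_v=[F_v:\ff_q]/M_v
$$
and call $w_v$ the \emph{mass} of $v$. The node represents the coset formed by the roots of $x^{\nu_v}-\omega_v$. The root of the tree has $M_v=1$ and $\omega_v=1$.

To \emph{split $v$ by $\mu$}, factor $z^\mu-\omega_v$ into monic irreducible polynomials over $F_v$ and list the factors in nonincreasing order of degree. They are distinct as long as $p\nmid\mu$. For each factor $f_u$ create a child $u$ with $M_u=\mu M_v$, and let $\omega_u$ be a root of $f_u$. The children are ordered in the same way as the factors. The tree is obtained by two rules.
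\begin{itemize}
\item Split the root by $\ell$, split its child with $\omega_u=1$ by $\ell$, and continue in this way for a total of $j$ splittings. The $j+1$ nodes with $\omega_v=1$ form the \emph{trunk}. The last of them is a leaf of mass $\ell^{-j}$.
\item Split every child of a trunk node that is not itself in the trunk by $m_1$, split its children by $m_2$, and so on up to $m_r$. The nodes outside the trunk are called \emph{branch nodes}.
\end{itemize}

\begin{proposition}\label{prop:tree}
(i) If $v$ is split by $\mu$, then each child $u$ has mass $w_u=w_v\deg(f_u)/\mu$. The masses of the leaves add up to $1$. There are at most $M$ leaves and at most $2M$ nodes.

(ii) Every node satisfies $[F_v:\ff_q]\le k$, and every branch node satisfies $F_v=\ff_p(\omega_v)$.

(iii) If a branch node is split by $\mu$, then for some initial segment of its children the sum of the degrees $\deg f_u$ lies in $[\mu/4,\mu/2]$.
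\end{proposition}

\begin{proof}
$(ii)$ The order of $\omega_v$ divides $\ell m_1\cdots m_r$, so $\omega_v\in\ff_{q^k}$. If $v$ is a branch node, then some power of $\omega_v$ is a primitive $\ell$th root of unity, and therefore $\ff_q\subseteq\ff_p(\omega_v)$.

$(iii)$ Let $\mu=m_i=p_1p_2$. The order of $\omega_v$ divides $\ell m_1\cdots m_{i-1}$ and is coprime to $\mu$, so $\omega_v=\xi^\mu$ for some $\xi\in F_v$. The roots of $z^\mu-\omega_v$ are $\xi\zeta$ with $\zeta^\mu=1$. Hence every factor has degree at most
$$
\operatorname{lcm}(p_1-1,p_2-1)\le(p_1-1)(p_2-1)/2<\mu/2 .
$$
If the first factor has degree at least $\mu/4$, take it alone. Otherwise all the degrees are less than $\mu/4$, and the first partial sum that reaches $\mu/4$ is less than $\mu/2$.

$(i)$ Since $\omega_v=\omega_u^\mu$, we have $F_u=F_v(\omega_u)$, an extension of $F_v$ of degree $\deg f_u$. This gives the formula for $w_u$ and shows that splitting preserves the total mass. Every leaf has mass at least $1/M$, and every inner node has at least two children.
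\end{proof}

\begin{example}
Let $q=2$, $\ell=31$, $j=r=1$, and $m_1=15$. Then $M=465$, and we can take $n=2^{20}-1$ and $k=K=20$. The root has one child in the trunk and six children with $F_v=\ff_{32}$, each of mass $5/31$. For each of the six, $z^{15}-\omega_v$ has irreducible factors of degrees $4,4,4,2,1$ over $\ff_{32}$. The corresponding leaves have local length $465$ and fields of degrees $20,20,20,10,5$ over $\ff_2$. The first child alone satisfies Proposition~\ref{prop:tree}(iii).
\end{example}

\subsection{The set of zeros}\label{sec:zeros}

Let $\cF$ be a set of leaves, which we call \emph{frozen}, and let $D\le n$ be a multiple of $2M$. Define
\begin{equation}\label{eq:zeros}
\begin{aligned}
\cL&=\bigcup_{v\in\cF}\{t\in\mathbb Z_n:\alpha^{t\nu_v}\text{ is conjugate to }\omega_v\text{ over }\ff_q\},\\
\cD&=\{q^it\bmod n: 0\le t<D,\ 0\le i<K\},
\end{aligned}
\end{equation}
and let $\cC(\cF,D)$ be the cyclic code with the set of zeros $\cZ=\cL\cup\cD$.

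\begin{proposition}\label{prop:param}
The code $\cC(\cF,D)$ has rate at least $1-\sum_{v\in\cF}w_v-KD/n$ and distance greater than $D$. For every $v\in\cF$, all of its codewords are divisible by $x^{\nu_v}-\omega_v$.
\end{proposition}

\begin{proof}
The leaf $v$ contributes $[F_v:\ff_q]\nu_v=nw_v$ elements to $\cL$, and $|\cD|\le KD$. The distance estimate is the BCH bound, and the last claim follows from Lemma~\ref{le:coset}(a).
\end{proof}

\section{Polarization of the local sums}\label{sec:polar}

In this section we show that the frozen leaves can be chosen to have total mass close to $1-C$, while the local sums of the noise at all the other leaves are easy to guess.

\subsection{Sources associated with the tree}

\begin{definition}[\sc Invariant source]\label{def:source}
A source over a finite field $F$ is a pair of random variables $(X,Y)$, where $X\in F$ and $Y$ takes values in a finite set. Its normalized entropy is $H(X\mid Y)/\ln|F|$. The source is \emph{$\omega$-invariant}, where $\omega\in F^*$, if $(\omega X,\pi(Y))$ has the same law as $(X,Y)$ for some permutation $\pi$ of this set.
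\end{definition}

Let $E(x)=\sum_iE_ix^i$ be the noise word. For a node $v$ write
$$
E(x)\bmod(x^{\nu_v}-\omega_v)=\sum_{i=0}^{\nu_v-1}X_{v,i}\,x^i ,
$$
so that $X_{v,i}\in F_v$ are the local sums \eqref{eq:local} of the noise. Suppose that $v$ is split by $\mu$, and put $\nu'=\nu_v/\mu$. For a child $u$, the polynomial $x^{\nu'}-\omega_u$ divides $x^{\nu_v}-\omega_v$. Therefore, for $0\le i<\nu'$,
\begin{equation}\label{eq:child}
X_{u,i}=T_{v,i}(\omega_u),\qquad\text{where }\ T_{v,i}(z)=\sum_{b=0}^{\mu-1}X_{v,i+b\nu'}\,z^b .
\end{equation}
By the Chinese remainder theorem over $F_v$, the values $X_{u,i}$ for any set of children carry the same information as the residue of $T_{v,i}$ modulo the product of their factors $f_u$. In particular, all the children together determine $T_{v,i}$.

The side information is defined recursively. At the root put $Y_{v,i}=S_i$, and for a child $u$ of $v$ put
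\begin{equation}\label{eq:side}
Y_{u,i}=\big((Y_{v,i+b\nu'})_{0\le b<\mu},\ (X_{u',i})_{u'<u}\big),
\end{equation}
where $u'$ runs over the children of $v$ that precede $u$. By induction, for each node $v$ the pairs $(X_{v,i},Y_{v,i})$, $0\le i<\nu_v$, are independent copies of one source $(X_v,Y_v)$ over $F_v$. Denote its normalized entropy by $h_v$. At the root this entropy equals $1-C$.

\begin{lemma}\label{le:sources}
(a) For every inner node $v$ we have $\sum_uw_uh_u=w_vh_v$, where the sum is over its children.

(b) For every node $v$ the source $(X_v,Y_v)$ is $\omega_v$-invariant.
\end{lemma}

\begin{proof}
$(a)$ By \eqref{eq:child}, \eqref{eq:side}, and the chain rule, $\sum_uH(X_u\mid Y_u)=\mu H(X_v\mid Y_v)$. Divide both sides by $\mu M_v\ln q$.

$(b)$ The claim is trivial at the root. Suppose that it holds for $v$ with a permutation $\pi$, and let $(X_b,Y_b)$, $0\le b<\mu$, be independent copies of the source at $v$. The tuple
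$$
(\omega_vX_{\mu-1},\pi(Y_{\mu-1})),\ (X_0,Y_0),\ \dots,\ (X_{\mu-2},Y_{\mu-2})
$$
has the same law as the original one. Passing to this tuple replaces $T(z)=\sum_bX_bz^b$ with $zT(z)\bmod(z^\mu-\omega_v)$, and so multiplies $T(\omega_u)$ by $\omega_u$ for every child $u$. Thus $X_u$ is multiplied by $\omega_u$, while $Y_u$ is transformed by a fixed permutation.
\end{proof}

\subsection{The speed of polarization}

The following lemma is the main step of the argument. Its constant does not depend on the size of the field or on $\mu$.

\begin{lemma}\label{le:gain}
There is a constant $\kappa=\kappa(p)\in(0,1)$ with the following property. Let $F=\ff_p(\omega)$ be a finite field, and let $(X_b,Y_b)$, $0\le b<\mu$, be independent copies of an $\omega$-invariant source over $F$ of normalized entropy $h$. Let $g\in F[z]$ have degree $a\le\mu/2$ and $g(0)\neq0$. Then
$$
H\Big(\sum_{b=0}^{\mu-1}X_bz^b\bmod g\ \Big|\ Y_0,\dots,Y_{\mu-1}\Big)\ \ge\ a\big(h+\kappa\min(h,1-h)\big)\ln|F| .
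$$
\end{lemma}

The proof is given in Appendix~\ref{app:gain}. As is customary for polar codes \cite{GX,HAU}, we measure the progress of polarization by the function $\phi(h)=\sqrt{h(1-h)}$. Put $\rho=1-\kappa^2/72$.

\begin{proposition}\label{prop:contract}
For every inner branch node $v$ we have $\sum_uw_u\phi(h_u)\le\rho\,w_v\phi(h_v)$, where the sum is over its children.
\end{proposition}

This follows from Lemma~\ref{le:gain} by a convexity calculation, which we give in Appendix~\ref{app:contract}.

We can now choose the frozen leaves. Let $P_v$ be the error probability of the maximum a posteriori (MAP) estimate of $X_v$ from $Y_v$, with ties resolved by a fixed rule. Put
\begin{equation}\label{eq:theta}
\tau=\rho^r,\qquad\theta=\tau k\ln q .
\end{equation}

\begin{definition}[\sc Admissible set]\label{def:adm}
A set of leaves $\cF$ is admissible if it contains the trunk leaf, every branch leaf in $\cF$ satisfies $P_v>\theta$, and every branch leaf outside $\cF$ satisfies $P_v\le2\theta$.
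\end{definition}

Admissible sets clearly exist. The slack between $\theta$ and $2\theta$ will enable us to find one by sampling.

\begin{proposition}\label{prop:mass}
If $\cF$ is admissible, then $\sum_{v\in\cF}w_v\le1-C+\ell^{-j}+\sqrt\tau$.
\end{proposition}

\begin{proof}
A distribution of entropy $H$ has an atom of probability at least $\exp(-H)\ge1-H$. Hence $P_v\le H(X_v\mid Y_v)\le h_vk\ln q$, and every frozen branch leaf satisfies $h_v>\tau$. For such a leaf $\phi(h_v)/\sqrt\tau\ge\sqrt{1-h_v}\ge1-h_v$, so that
$$
1\le h_v+\phi(h_v)/\sqrt\tau .
$$
Multiply this inequality by $w_v$ and sum over the frozen branch leaves. By Lemma~\ref{le:sources}(a), the sum of $w_vh_v$ over all leaves is $1-C$. The topmost branch nodes have total mass less than $1$, and $\phi\le1$. Applying Proposition~\ref{prop:contract} $r$ times, we find that the sum of $w_v\phi(h_v)$ over all branch leaves is at most $\rho^r=\tau$. It remains to add the mass $\ell^{-j}$ of the trunk leaf.
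\end{proof}

\section{Decoding}\label{sec:decoding}

Let $y=c+E$ be the received word, where $c\in\cC(\cF,D)$. The decoder first computes the values $y(\alpha^t)=E(\alpha^t)$ for $0\le t<D$, and then traverses the tree depth first. When it visits a node $v$, it has at its disposal the tables
$$
\Lambda_{v,i}(\xi)=\Pr(X_v=\xi,\ Y_v=\eta)\big|_{\eta=Y_{v,i}},\qquad\xi\in F_v,\quad0\le i<\nu_v ,
$$
and its task is to return the vector $(X_{v,i})_i$. At the root the tables are read off from $S_0,\dots,S_{n-1}$, and the returned vector is the noise word. There are three cases.

\begin{enumerate}
\item \emph{A frozen leaf.} Return the coefficients of $y(x)\bmod(x^{\nu_v}-\omega_v)$. By Proposition~\ref{prop:param} they are equal to the $X_{v,i}$.

\item \emph{An unfrozen leaf.} For each $i$ form the MAP estimate of $X_{v,i}$ by maximizing $\Lambda_{v,i}$. Correct the vector of estimates using Lemma~\ref{le:coset}(b) with $f=E$ and local length $M_v$, and return the result. If this procedure fails to produce a vector over $F_v$, declare an error.

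\item \emph{A node split by $\mu$.} Put $\nu'=\nu_v/\mu$ and visit the children in order. The tables of a child $u$ are
\begin{equation}\label{eq:tables}
\Lambda_{u,i}(\xi)=\sum_{T}\ \prod_{b=0}^{\mu-1}\Lambda_{v,i+b\nu'}(T_b),
\end{equation}
where $T=\sum_{b<\mu}T_bz^b$ runs over the polynomials over $F_v$ such that $T(\omega_u)=\xi$ and, for every earlier child $u'$, the value $T(\omega_{u'})$ equals the $i$th entry returned by $u'$. After the last child, interpolate the polynomials $T_{v,i}$ of \eqref{eq:child} and return their coefficients.
\end{enumerate}

\begin{theorem}\label{thm:general}
Let $\cF$ be admissible, and let $D$ be a multiple of $2M$ such that $24\theta n\le D\le n$. Then the code $\cC(\cF,D)$ has distance greater than $D$ and rate at least
$$
C-\ell^{-j}-\sqrt\tau-KD/n .
$$
For every transmitted codeword the decoder errs with probability at most $M2^{-D/(2M)}$. Its running time is $n\,q^{O(km)}(MK\log n)^{O(1)}$.
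\end{theorem}

\begin{proof}
The rate and the distance are given by Propositions~\ref{prop:param} and \ref{prop:mass}.

For an unfrozen leaf $v$ put $t_v=D/(2M_v)$. Let $B_v$ be the event that more than $t_v$ of the MAP estimates of $X_{v,i}$, computed from the \emph{true} values $Y_{v,i}$, are wrong. These events depend only on the noise and the side information. Suppose that none of them occurs. We claim that every node receives the correct tables and returns the correct vector, and we argue by induction along the traversal. If the tables of $v$ are correct and the earlier children have returned correct vectors, then \eqref{eq:tables} gives the correct tables for $u$, by \eqref{eq:child}, \eqref{eq:side}, and independence. A frozen leaf is always correct. An unfrozen leaf with correct tables is correct by Lemma~\ref{le:coset}(b). Finally, an inner node is correct once all of its children are.

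The $\nu_v$ estimates that define $B_v$ are wrong independently, each with probability $P_v\le2\theta$. Since $t_v/\nu_v=D/(2n)$,
$$
\Pr(B_v)\le\binom{\nu_v}{t_v}P_v^{t_v}\le\Big(\frac{3\nu_vP_v}{t_v}\Big)^{t_v}\le\Big(\frac{12\theta n}{D}\Big)^{t_v}\le2^{-t_v}\le2^{-D/(2M)} .
$$
There are at most $M$ leaves, which proves the bound on the error probability.

By Proposition~\ref{prop:tree} there are at most $2M$ nodes, and each of them has at most $n$ tables. A table is computed by enumerating at most $|F_v|^\mu\le q^{km}$ polynomials. The remaining work at a node, as well as the initial evaluation of $y$, takes $n\,m^{O(1)}(\log n)^{O(1)}$ operations in $\ff_{q^K}$, each of which costs $K^{O(1)}$.
\end{proof}

\section{Codes that attain capacity}\label{sec:capacity}
\subsection{Choice of the parameters}

Theorem~\ref{thm:general} is useful when the depth $r$ is large while $k$ and $m$ are small. The required moduli are provided by the following result.

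\begin{lemma}[\sc Shifted prime divisors \cite{APR}]\label{le:apr}
There is an absolute constant $c_0>0$ such that for infinitely many integers $L$ there are at least $\exp(c_0\ln L/\ln\ln L)$ primes $p'$ with $(p'-1)\mid L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a large integer as in Lemma~\ref{le:apr}, and put
$$
r=\Big\lfloor\exp\Big(\frac{c_0\ln L}{2\ln\ln L}\Big)\Big\rfloor .
$$
Note that $r=L^{o(1)}$ and $r/\ln L\to\infty$. Choose $2r$ of the primes given by the lemma, avoiding $2$, $p$, and $\ell$, and multiply them in pairs to obtain $m_1,\dots,m_r$. Then $m\le(L+1)^2$, and we can take $k=5L$. Let
$$
\varepsilon=\tau^{1/3}=\rho^{r/3},
$$
and let $j$ be the least integer such that $\ell^j\ge1/\varepsilon$. Finally, put
$$
n=\ell^j\big(q^{5L^4}-1\big).
$$
This number is a multiple of $M$, is coprime to $q$, and does not depend on the channel. The lengths obtained in this way form the set $\cN$.

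Let us estimate the order $K$ of $q$ modulo $n$. If $Q\equiv1\pmod\ell$, then $\ell(Q-1)$ divides $Q^\ell-1$. Using this $j$ times, starting with $Q=q^{5L^4}$, we see that $K$ divides $5L^4\ell^j$. Thus
\begin{equation}\label{eq:K}
K\le5\ell L^4/\varepsilon .
\end{equation}
We have $\ln(1/\varepsilon)=O(r)$, $\ln M=O(r\ln L)$, and $km=O(L^3)$, whereas $\ln n=\Theta(L^4)$. It follows that
\begin{equation}\label{eq:small}
1/\varepsilon,\quad 1/\theta,\quad M,\quad K,\quad q^{km}\quad\text{are all at most }n^{o(1)} .
\end{equation}

Let $D$ be the largest multiple of $2M$ that does not exceed $\varepsilon n/K$. By \eqref{eq:small} we have $D=n^{1-o(1)}$ and, for large $L$, also $D\ge\varepsilon n/(2K)$. Together with \eqref{eq:K} this gives
$$
\frac Dn\ge\frac{\varepsilon^2}{10\ell L^4},\qquad\text{while}\qquad24\theta=120\,\varepsilon^3L\ln q .
$$
Since $r/\ln L\to\infty$, the number $\varepsilon$ decreases faster than every power of $1/L$. Therefore $24\theta n\le D$ for large $L$, and Theorem~\ref{thm:general} applies to every admissible $\cF$.

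$(a)$ The distance exceeds $D=n^{1-o(1)}$, and the rate is at least $C-3\varepsilon$. We have $\ln(1/\varepsilon)=\frac r3\ln(1/\rho)$ and $\ln L=(\frac14+o(1))\ln\ln n$. Hence $3\varepsilon\le\exp(-(\ln n)^{c/\ln\ln\ln n})$ for large $n$, with $c=c_0/10$.

$(b)$ By Theorem~\ref{thm:general} and \eqref{eq:small}, the decoder runs in time $n^{1+o(1)}$ and errs with probability at most $\exp(-n^{1-o(1)})$. Encoding is one multiplication by the generator polynomial, and the message is recovered from the codeword by one division.

$(c)$ The field $\ff_{q^K}$ and the element $\alpha$ are found by the usual random trials \cite{GG}, after factoring $n$ by trial division. The tree is then built in time $n^{o(1)}$ from the $M$th roots of unity.

A sample of $(X_v,Y_v)$ is a function of $M_v$ copies of $(E,S)$, and its table is computed by applying \eqref{eq:tables} along the path from the root to $v$ with the true values of the earlier children. This takes time $n^{o(1)}$. For each branch leaf draw $\lceil2\theta^{-2}\ln(2nM)\rceil$ samples, and freeze the leaf if the frequency of MAP errors exceeds $3\theta/2$. Freeze the trunk leaf as well. By Hoeffding's inequality and the union bound, with probability at least $1-1/n$ all the frequencies are within $\theta/2$ of the probabilities $P_v$, and then the frozen set is admissible. Finally, the generator polynomial $\prod_{t\in\cZ}(x-\alpha^t)$ is computed by fast multiplication in time $n^{1+o(1)}$.
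\end{proof}

\subsection{A deterministic construction}\label{sec:det}

Randomness can be removed from the construction by using a code of Theorem~\ref{thm:main} as a short local code, in the manner of \cite{Forney}. The price is slower convergence of the rate.

\begin{corollary}\label{cor:det}
For every additive channel over $\ff_q$ of capacity $C>0$ there is an infinite family of cyclic codes over $\ff_q$ of rate at least $C-o(1)$ and block error probability at most $\exp(-n^{1-o(1)})$ that can be constructed, encoded, and decoded deterministically in time $n^{1+o(1)}$.
\end{corollary}

\begin{proof}
Let $n_0\in\cN$ be large. For a cyclic code of length $n_0$ consider the decoder that outputs the most likely noise word given the syndrome and the side information. It can be run, and its error probability can be computed, in time $2^{O(n_0)}$. There are at most $2^{n_0}$ such codes, so in time $2^{O(n_0)}$ we can find a code $\cC_0$ of the largest dimension among those whose error probability is at most $2^{-\sqrt{n_0}}$. The decoder of Sec.~\ref{sec:decoding} estimates the noise from the syndrome and the side information alone. Hence $\cC_0$ has rate at least $C-o(1)$ by Theorem~\ref{thm:main}.

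Let $K$ be $n_0^2$ times the order of $q$ modulo $n_0$, and put
$$
n=q^K-1,\qquad\nu=n/n_0,\qquad t_0=\lfloor\nu/(n_0K)\rfloor,\qquad D=2n_0t_0 .
$$
Then $2^{O(n_0)}=n^{o(1)}$ and $t_0=n^{1-o(1)}$. The field $\ff_{q^K}$ and a primitive element $\alpha$ are found by exhaustive search in time $n^{1+o(1)}$. Take the cyclic code of length $n$ with zeros $\cL\cup\cD$, where $\cL$ consists of those $t$ for which $\alpha^{t\nu}$ is a root of the generator polynomial of $\cC_0$, and $\cD$ is as in \eqref{eq:zeros}. Its rate falls short of the rate of $\cC_0$ by at most $KD/n\le2/n_0$.

By Lemma~\ref{le:coset}(a), the $\nu$ local words $(c_{i+b\nu})_{0\le b<n_0}$ of a codeword belong to $\cC_0$. Decode them separately. Since $\nu/t_0\le2n_0^4$, the probability that more than $t_0$ of them are decoded incorrectly is at most $(6n_0^4\,2^{-\sqrt{n_0}})^{t_0}\le2^{-t_0}$. Otherwise at most $D/2$ symbols are wrong, and they are corrected by Lemma~\ref{le:coset}(b) with $f=c$ and local length $1$.
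\end{proof}

We note that our results are asymptotic, and the constants make the codes impractical. The gap to capacity in Theorem~\ref{thm:main} also remains larger than the gap $n^{-\Omega(1)}$ attained by noncyclic polar codes \cite{GX,HAU}. The loss comes from the enumeration in \eqref{eq:tables}, which forces $\log n$ to exceed $km$. Whether cyclic codes over a fixed field can combine a polynomially small gap with polynomial-time decoding is an open question.

\appendices
\section{Proof of Lemma~\ref{le:gain}}\label{app:gain}

For random variables $X,X'$ in a finite abelian group, the \emph{Ruzsa distance} is
$$
d[X;X']=H(\tilde X-\tilde X')-\tfrac12H(X)-\tfrac12H(X'),
$$
where $\tilde X,\tilde X'$ are independent copies of $X,X'$. It is symmetric and satisfies the triangle inequality (see \cite{GGMT}), but $d[X;X]$ need not be zero. We write $U_V$ for a uniform random element of a subgroup $V$. The following theorem is a special case of \cite[Theorem 1.3]{GGMT}.

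\begin{theorem}[\sc Entropic Freiman-Ruzsa theorem]\label{thm:pfr}
For every prime $p$ there is a constant $A=A(p)\ge1$ with the following property. For every random variable $X$ in a finite vector space over $\ff_p$ there is an additive subgroup $V$ such that $d[X;U_V]\le A\,d[X;X]$.
\end{theorem}

For a pair $\sigma=(X,Y)$ let $X^y$ denote $X$ conditioned on $Y=y$. For two independent pairs $\sigma=(X,Y)$ and $\sigma'=(X',Y')$ put
$$
d(\sigma,\sigma')=\mathbb E_{y,y'}\,d[X^y;X'^{\,y'}]=H(X-X'\mid Y,Y')-\tfrac12H(X\mid Y)-\tfrac12H(X'\mid Y') .
$$
In $d(\sigma,\sigma)$ the two arguments are understood as independent copies. By averaging, this quantity is also symmetric and satisfies the triangle inequality.

Let us first show that an invariant source is at a definite distance from itself. The next claim plays the role of the orbit localization lemma of \cite{ASSV}, and we prove it by a direct submodularity argument.

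\begin{lemma}\label{le:self}
Let $\sigma=(X,Y)$ be an $\omega$-invariant source over $F=\ff_p(\omega)$ of normalized entropy $h$. Then
$$
d(\sigma,\sigma)\ge\frac{\min(h,1-h)\ln|F|}{4A+2} .
$$
\end{lemma}

\begin{proof}
Put $\Delta=d(\sigma,\sigma)$. For an additive subgroup $V\subseteq F$ define
$$
\psi(V)=\mathbb E_y\,d[X^y;U_V]=H(X\bmod V\mid Y)+\tfrac12\ln|V|-\tfrac12H(X\mid Y) .
$$
Choose $y_0$ such that $\mathbb E_y\,d[X^y;X^{y_0}]\le\Delta$. The triangle inequality, averaged over $y$, gives $d[X^{y_0};X^{y_0}]\le2\Delta$. By Theorem~\ref{thm:pfr} there is a subgroup $V$ with $d[X^{y_0};U_V]\le2A\Delta$. One more application of the triangle inequality shows that
\begin{equation}\label{eq:minpsi}
\min_V\psi(V)\le(2A+1)\Delta .
\end{equation}

Now let $V_1,V_2$ be subgroups. The pair $(X\bmod V_1,\,X\bmod V_2)$ is equivalent to $X\bmod(V_1\cap V_2)$, and each of its entries determines $X\bmod(V_1+V_2)$. By the submodularity of entropy and the identity $|V_1+V_2|\,|V_1\cap V_2|=|V_1|\,|V_2|$,
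$$
\psi(V_1+V_2)+\psi(V_1\cap V_2)\le\psi(V_1)+\psi(V_2) .
$$
Consequently, the sum of two minimizers of $\psi$ is a minimizer, and so is the sum $V^*$ of all the minimizers. The invariance of the source implies that $\psi(\omega V)=\psi(V)$ for all $V$, and therefore $\omega V^*=V^*$. Thus $V^*$ is a vector space over $\ff_p[\omega]=F$, which leaves only $V^*=\{0\}$ and $V^*=F$. Since $\psi(\{0\})=\frac12h\ln|F|$ and $\psi(F)=\frac12(1-h)\ln|F|$, the claim follows from \eqref{eq:minpsi}.
\end{proof}

We turn to the proof of Lemma~\ref{le:gain}. Let $\sigma$ be the given source and let $R=F[z]/(g)$. Consider the elements
$$
T_1=\sum_{b=0}^{a-1}X_bz^b,\qquad T_2=z^a\sum_{b=0}^{a-1}X_{a+b}z^b
$$
of $R$, and the independent pairs
$$
\sigma_1=\big(T_1,(Y_0,\dots,Y_{a-1})\big),\qquad\sigma_2=\big(-T_2,(Y_a,\dots,Y_{2a-1})\big).
$$
The monomials $1,z,\dots,z^{a-1}$ form a basis of $R$, and $z$ is invertible in $R$ because $g(0)\ne0$. Hence both pairs have conditional entropy $ah\ln|F|$, and $d(\sigma_1,\sigma_1)=a\,d(\sigma,\sigma)$. By the triangle inequality,
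$$
a\,d(\sigma,\sigma)=d(\sigma_1,\sigma_1)\le2\,d(\sigma_1,\sigma_2) .
$$
Conditioning on the symbols $X_b$ with $b\ge2a$ does not increase entropy, so
\begin{align*}
H\Big(\sum_{b=0}^{\mu-1}X_bz^b\bmod g\ \Big|\ Y_0,\dots,Y_{\mu-1}\Big)
&\ge H(T_1+T_2\mid Y_0,\dots,Y_{2a-1})\\
&=ah\ln|F|+d(\sigma_1,\sigma_2)\\
&\ge ah\ln|F|+\frac a2\,d(\sigma,\sigma) .
\end{align*}
Lemma~\ref{le:self} now gives the required inequality with $\kappa=1/(8A+4)$.

\section{Proof of Proposition~\ref{prop:contract}}\label{app:contract}

Let $v$ be split by $\mu$ and write $h=h_v$. By Lemma~\ref{le:sources}(a), the numbers $h_u\in[0,1]$ have mean $h$ with respect to the weights $w_u/w_v=\deg(f_u)/\mu$. If $h\in\{0,1\}$, then all of them equal $h$ and the claim is trivial. Assume that $0<h<1$.

Take the initial segment of children from Proposition~\ref{prop:tree}(iii), and let $g$ be the product of their factors. Put $a=\deg g$ and $\lambda=a/\mu\in[\frac14,\frac12]$. Let $h'$ be the weighted mean of $h_u$ over this segment, and let $h''$ be the weighted mean over the other children, so that $\lambda h'+(1-\lambda)h''=h$. By the chain rule,
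$$
ah'\ln|F_v|=H\big(T_{v,0}\bmod g\ \big|\ (Y_{v,b\nu'})_{0\le b<\mu}\big),\qquad\nu'=\nu_v/\mu .
$$
The polynomial $g$ divides $z^\mu-\omega_v$, so $g(0)\ne0$. The other assumptions of Lemma~\ref{le:gain} hold by Proposition~\ref{prop:tree}(ii) and Lemma~\ref{le:sources}(b), and we obtain
\begin{equation}\label{eq:hprime}
h'\ge h+\kappa\min(h,1-h) .
\end{equation}

For $x\in[0,1]$ put $s(x)=x/h$ and $t(x)=(1-x)/(1-h)$. Then
\begin{equation}\label{eq:phi}
\frac{\phi(x)}{\phi(h)}=\sqrt{s(x)t(x)}=\frac{s(x)+t(x)}2-\frac12\Big(\sqrt{s(x)}-\sqrt{t(x)}\Big)^2 .
\end{equation}
By \eqref{eq:hprime} we have $s(h')\ge1\ge t(h')$. Moreover, $s(h')\ge1+\kappa$ if $h\le\frac12$, and $t(h')\le1-\kappa$ if $h\ge\frac12$. In either case $\sqrt{s(h')}-\sqrt{t(h')}\ge\kappa/3$. The functions $s$ and $t$ are affine and equal $1$ at $x=h$. Using the concavity of $\phi$ and then \eqref{eq:phi}, we conclude that
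$$
\sum_u\frac{w_u}{w_v}\phi(h_u)\le\lambda\phi(h')+(1-\lambda)\phi(h'')\le\Big(1-\frac{\lambda\kappa^2}{18}\Big)\phi(h)\le\rho\,\phi(h) .
$$
This completes the proof.

\end{document}
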